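\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PC}{\textsf{PC}}
\newcommand{\uMv}{\mathsf{u^TMv}}
\newcommand{\Mv}{\mathsf{Mv}}

\title{A Short Proof of the Communication Lower Bound for Planted Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rashtchian, Woodruff, Ye, and Zhu proved that $\Theta(k^2)$ players who share the edges of an $n$-vertex random graph must communicate $\Omega(n^2/k^2)$ bits to detect a planted $k$-clique. They deduced that detection takes $\widetilde\Omega(n^2/k^4)$ linear sketching queries. Their argument combines a clique partition theorem, a direct sum for information complexity, and the distributed strong data processing inequality. We give a self-contained proof, about a page long, that needs none of the three. The main observation is that the biases a transcript induces on the inputs of different players are uncorrelated, so a second moment computation controls their joint effect. The proof has small explicit constants and applies to every clique size and every advantage.
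\end{abstract}

\section{Introduction}

The planted clique problem asks whether a graph was drawn from $G(n,1/2)$ or from $G(n,1/2,k)$, in which a random set of $k$ vertices has been turned into a clique. When $\log n\ll k\ll\sqrt n$, the two cases can be told apart, but no polynomial-time test is known. Unconditional bounds on running time are out of reach. They are available, however, for algorithms that have limited access to the graph.

R\'acz and Schiffer~\cite{RS20} showed that an algorithm which probes one vertex pair at a time needs $\widetilde\Theta(n^2/k^2)$ probes. Rashtchian, Woodruff, Ye, and Zhu~\cite{RWYZ21} studied the stronger linear sketching model, where a single query may involve the entire adjacency matrix. Their central result is a communication lower bound: if $k=n^\gamma$ with $0<\gamma<1/2$, then $\Theta(k^2)$ players who share the edges need $\Omega(n^2/k^2)$ bits to detect the clique. A bound of $\widetilde\Omega(n^2/k^4)$ sketching queries follows. These are Theorem~5.1 and Corollary~5.2 in the arXiv version of their paper. Our purpose is to prove them by elementary means.

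\subsection{Our Results}

\begin{itemize}
\item Theorem~\ref{thm:pc} shows that, for all $2\le k\le n$, a protocol with $\binom k2$ or more players and advantage $\delta$ must communicate at least $\delta^2\lfloor n/k\rfloor^2/6$ bits. The argument in~\cite{RWYZ21} also uses $\binom k2$ players. Our proof consists of two lemmas (Section~\ref{sec:lemmas}) and a description of the hard input (Section~\ref{sec:pc}). It invokes no outside result beyond Jensen's inequality.
\item Corollary~\ref{cor:sketch} recovers the bound of $\Omega(n^2/(k^4\log n))$ adaptive queries in the linear sketching and $\uMv$ models.
\item Section~\ref{sec:fewer} treats fewer than $\binom k2$ players, so that the theorem holds whatever constant is hidden in $\Theta(k^2)$. This short supplement is the only place where entropy appears.
\end{itemize}

\begin{table}[h]
\centering\small
\caption{The ingredients of the two proofs.}
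\begin{tabular}{lll}
\toprule
Step & In~\cite{RWYZ21} & Here\\
\midrule
Placing the clique & Clique partition of $K_n$~\cite{CFS14} & One vertex from each of $k$ blocks\\
Combining the players & Distributed data processing~\cite{BGMNW16,Jay09} & A second moment (Lemma~\ref{lem:main})\\
Charging for bits & Direct sum for information~\cite{BJKS04} & Jensen's inequality (Lemma~\ref{lem:level})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

Take $k$ disjoint blocks of about $n/k$ vertices, and give each pair of blocks to its own player. Plant the clique on one vertex from each block. Every player then holds exactly one clique edge, and any given pair of vertices lies in the clique with probability at most about $k^2/n^2$. These two facts are all we use, so the candidate cliques need not be edge-disjoint.

Run the protocol on $G(n,1/2)$, and let $\beta_e\in[-1,1]$ be the bias of the pair $e$ given the transcript. Planting a clique multiplies the probability of the transcript by $\prod_e(1+\beta_e)$, where $e$ ranges over the clique edges. A protocol of $C$ bits has total squared bias $O(C)$ on average. So if $C\ll n^2/k^2$, then $\sum_e\beta_e^2$ is small on a typical clique.

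The product also depends on $\sum_e\beta_e$, and this is the real difficulty: bounding that sum by Cauchy--Schwarz would lose a factor of $k^2$ in the theorem. But the inputs of different players are independent both before and after conditioning on the transcript. This forces their biases to be uncorrelated, so $\E(\sum_e\beta_e)^2=\E\sum_e\beta_e^2$ and nothing is lost.

\subsection{Related Work}

The proof in~\cite{RWYZ21} rests on the distributed strong data processing inequality of Braverman, Garg, Ma, Nguyen, and Woodruff~\cite{BGMNW16}. That inequality is in turn derived from the cut-and-paste property of Bar-Yossef, Jayram, Kumar, and Sivakumar~\cite{BJKS04}, a Hellinger distance inequality of Jayram~\cite{Jay09}, and two lemmas on mutual information. The closest precursor of our Lemma~\ref{lem:main} is Lemma~2 of~\cite{BGMNW16}, the step that uses Jayram's inequality. It bounds the effect of changing all the players' distributions by the sum of the effects of changing one at a time. Our lemma measures each single change by $\chi^2$-divergence instead of squared Hellinger distance, and up to a constant it follows from theirs. Our contribution is that this weaker form suffices and has a direct proof of a few lines.

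The other ingredients are known. Lemma~\ref{lem:level} is an averaged form of the level-1 inequality~\cite{Tal96,OD14}, with the usual exponential moment proof. Planting one vertex per block gives the $k$-partite planted clique distribution, studied for example in~\cite{BB20}. Independence of the inputs given the transcript is classical, and related variance arguments appear in work on gap majority~\cite{WZ12} and the coin problem~\cite{BGW20}. The random relabeling of vertices and the simulation of queries come from~\cite{RWYZ21}.

Several papers treat neighboring problems. Shamir~\cite{Sha14} studied the search for one biased coordinate under communication constraints. Kamath, Price, and Woodruff~\cite{KPW21} avoided Hellinger distance for a variant of multi-party disjointness, which has a different input distribution. More recently, Garg, Hastings, Pabbaraju, and Sharan~\cite{GHPS26} generalized the inequality of~\cite{BGMNW16} to prove streaming bounds for planted bicliques, and Kazemi and Jog~\cite{KJ26} gave tight information bounds for testing coins in the broadcast model. Both of these works proceed through information complexity and direct sums.

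\section{Preliminaries}

\subsection{Problems, Games, and Query Models}

\paragraph{Planted Clique (\PC).} Under $H_0$, the graph $G$ is drawn from $G(n,1/2)$. Under $H_1$, we also add all edges inside an independent, uniformly random set of $k$ vertices. The \emph{advantage} of a test is
\[
\delta=\Pr_{H_0}[\text{output }0]-\Pr_{H_1}[\text{output }0].
\]
A test \emph{solves} the problem if it is correct with probability at least $9/10$. In that case $\delta\ge4/5$.

\paragraph{Communication Game.} In the \PC\ game of~\cite{RWYZ21}, the edges of $G$ are divided among $t$ players, and the only promise is that $G$ follows $H_0$ or $H_1$. A protocol must therefore succeed however the edges are divided. In the hard instance of~\cite{RWYZ21}, as in ours, the division is random and is correlated with the location of the clique.

\paragraph{Query Models.} Let $A$ be the adjacency matrix of $G$. A linear sketching query is a matrix $W$ of polynomially bounded integers, and its answer is $\sum_{i,j}W_{ij}A_{ij}$. A $\uMv$ query is the special case $W=uv^{\mathrm T}$. Algorithms may be randomized and adaptive.

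\subsection{Communication Complexity Preliminaries}

The players write bits on a shared blackboard and may use public and private coins. The blackboard and the public coins determine who writes next, when the protocol ends, and what it outputs. The \emph{cost} $C$ is the maximum number of bits written, and the \emph{transcript} $\Pi$ is the final content of the blackboard.

Once all coins are fixed, a protocol is a binary tree of depth at most $C$, so it has at most $2^C$ transcripts. Each written bit constrains only the input of its writer. Hence the inputs that produce a given transcript form a product set, with one factor per player. It follows that
\begin{equation}\label{eq:rect}
\text{if the players' inputs are independent, they remain independent given }\Pi .
\end{equation}

\section{Transcript Biases and Multi-player Communication}\label{sec:lemmas}

In this section, $U$ is a finite set partitioned into $U_1,\dots,U_t$. The vector $X$ is uniform on $\{-1,1\}^U$, and player $i$ holds the coordinates in $U_i$. We fix a deterministic protocol of cost $C$ and write $\Pi=\Pi(X)$. All expectations are over this uniform $X$.

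The first lemma bounds how much the transcript changes when each player's input is reweighted.

\begin{lemma}\label{lem:main}
For each $i$, let $f_i\ge-1$ be a function of player $i$'s input with $\E f_i=0$. Let $Y$ have density $\prod_i(1+f_i)$ with respect to the uniform distribution. Put $b_i=\E[f_i\mid\Pi]$ and $\eps=\sum_i\E b_i^2$. Then every set $\mathcal T$ of transcripts satisfies
\[
\Pr[\Pi(X)\in\mathcal T]-\Pr[\Pi(Y)\in\mathcal T]\le2\sqrt\eps .
\]
\end{lemma}

\begin{proof}
We may assume that $\eps\le1$. Let $s=\sum_ib_i$ and $w=\sum_ib_i^2$. By~\eqref{eq:rect}, the $f_i$ are independent given $\Pi$. Therefore
\[
L:=\E\Big[\prod_i(1+f_i)\,\Big|\,\Pi\Big]=\prod_i(1+b_i),
\qquad\text{and}\qquad
\E[b_ib_j]=\E[f_if_j]=0\quad\text{for }i\ne j .
\]
The second identity gives $\E s^2=\E w=\eps$.

We claim that $L\ge1-w-|s|$. This is clear if $w\ge1$, because $L\ge0$. Otherwise every $|b_i|<1$. Multiplying $1\ge(1-b_i)\exp(b_i)$ by $1+b_i$ gives $1+b_i\ge(1-b_i^2)\exp(b_i)>0$, and so
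\[
L\ \ge\ \exp(s)\prod_i(1-b_i^2)\ \ge\ \exp(s)(1-w)\ \ge\ (1-|s|)(1-w)\ \ge\ 1-w-|s| .
\]
Finally, $\Pr[\Pi(Y)\in\mathcal T]=\E[\one_{\Pi\in\mathcal T}\,L]$. The difference we must bound is thus
\[
\E[\one_{\Pi\in\mathcal T}\,(1-L)]\ \le\ \E w+\E|s|\ \le\ \eps+\sqrt\eps\ \le\ 2\sqrt\eps .\qedhere
\]
\end{proof}

The second lemma says that a short transcript creates little bias in total.

\begin{lemma}[Level-1 inequality]\label{lem:level}
Let $\beta_e=\E[X_e\mid\Pi]$. Then $\sum_{e\in U}\E\beta_e^2\le2C\ln2$.
\end{lemma}

\begin{proof}
For a fixed $u\in\mathbb R^U$, let $Z_u=\langle u,X\rangle-\|u\|^2/2$. Since $\cosh x\le\exp(x^2/2)$, we have $\E\exp(Z_u)\le1$. The random vector $\beta=\E[X\mid\Pi]$ takes values in a set $B$ of size at most $2^C$. It also satisfies $\E\langle\beta,X\rangle=\E\|\beta\|^2$. By Jensen's inequality,
\[
\exp\big(\tfrac12\E\|\beta\|^2\big)=\exp(\E Z_\beta)\le\E\exp(Z_\beta)\le\sum_{u\in B}\E\exp(Z_u)\le2^C.\qedhere
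\]
\end{proof}

\section{Lower Bound for Planted Clique and Linear Sketching}\label{sec:pc}

\begin{theorem}\label{thm:pc}
Let $2\le k\le n$, $t\ge\binom k2$, and $m=\lfloor n/k\rfloor$. There is a random division of the edges among $t$ players under which every protocol with advantage $\delta\ge0$ has cost $C\ge\delta^2m^2/6$. In particular, solving the \PC\ game requires at least $m^2/10=\Omega(n^2/k^2)$ bits.
\end{theorem}

\begin{proof}
Choose disjoint blocks $V_1,\dots,V_k$ of $m$ vertices each, uniformly at random. For each $a<a'$, give the vertex pairs between $V_a$ and $V_{a'}$ to a separate player. Give all remaining pairs to the first player. Each player receives the edges of $G$ among its pairs. Under $H_1$, plant the clique on a set $K$ that consists of one uniformly random vertex from each block, chosen independently. By symmetry $K$ is a uniformly random $k$-set, so $G$ has the required distribution.

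The blocks and the coins have the same law under both hypotheses. It therefore suffices to bound the advantage for each fixed choice of them, which we again call $\delta$. Let $U$ be the set of vertex pairs, and encode edges by $+1$ and non-edges by $-1$. Under $H_0$, we are in the setting of Section~\ref{sec:lemmas}.

Let $S$ be the set of pairs inside $K$. Given $K$, the input under $H_1$ is uniform conditioned on being $+1$ throughout $S$, so its density is $\prod_{e\in S}(1+X_e)$. No player holds two pairs of $S$. We apply Lemma~\ref{lem:main} with $f_i=X_e$ if player $i$ holds $e\in S$, and $f_i=0$ if player $i$ holds no such pair. Taking $\mathcal T$ to be the transcripts with output $0$, we find that the advantage given $K$ is at most $2\big(\sum_{e\in S}\E\beta_e^2\big)^{1/2}$.

Each pair lies in $S$ with probability at most $1/m^2$. Averaging over $K$, and using concavity of the square root and Lemma~\ref{lem:level}, we obtain
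\[
\delta\ \le\ 2\Big(\frac1{m^2}\sum_{e\in U}\E\beta_e^2\Big)^{1/2}\ \le\ \frac{\sqrt{8C\ln2}}{m}\ \le\ \frac{\sqrt{6C}}{m}.
\]
The last claim of the theorem follows by taking $\delta\ge4/5$.
\end{proof}

Now suppose that an algorithm solves \PC\ with $q$ linear sketching queries. The $\binom k2$ players can run it with public coins. To answer a query, each player evaluates it on its own subgraph and writes the result, an integer of $O(\log n)$ bits. The true answer is the sum of these integers. This protocol solves the \PC\ game at cost $O(qk^2\log n)$, so Theorem~\ref{thm:pc} gives the query bound.

\begin{corollary}\label{cor:sketch}
For $2\le k\le n$, solving \PC\ takes $\Omega(n^2/(k^4\log n))$ queries in the linear sketching model, and hence in the $\uMv$ model.
\end{corollary}

\begin{remark}[Other planted problems]
The proof shows that $C\ge\delta^2/(6\rho)$ whenever the planted set $S$ has at most one coordinate per player and contains each coordinate with probability at most $\rho$. This covers three more games from~\cite{RWYZ21}.
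\begin{itemize}
\item In the parameter estimation game, each player holds one row of a matrix with $\ell$ columns, and a random column is planted. Here $\rho=1/\ell$.
\item For an $r\times s$ biclique, take $r$ random blocks on the left, $s$ random blocks on the right, and $rs$ players. Here $1/\rho=\lfloor n/r\rfloor\lfloor n/s\rfloor$.
\item For a clique chosen uniformly from $\ell$ known edge-disjoint candidates, deal the pairs of each candidate to distinct players. Here $\rho=1/\ell$.
\end{itemize}
\end{remark}

\section{Planted Clique with Fewer Players}\label{sec:fewer}

If $t<\binom k2$, then some player must hold several clique edges. Lemma~\ref{lem:main} already allows this. We only replace Lemma~\ref{lem:level} by its entropy version. Entropy and divergence are measured in nats. We use the chain rule and Pinsker's inequality, which states that $|P(F)-Q(F)|^2\le\frac12D(P\,\|\,Q)$ for all distributions $P,Q$ and events $F$~\cite{CT06}.

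\begin{theorem}\label{thm:fewer}
Let $2\le k\le n$ and $d=\lceil\binom k2/t\rceil$. Theorem~\ref{thm:pc} holds for $t$ players with the bound $C\ge\delta^2m^2/(2\cdot4^d)$ in place of its stated bounds. In particular, for any $t=\Omega(k^2)$, solving the \PC\ game requires $\Omega(n^2/k^2)$ bits.
\end{theorem}

\begin{proof}
Use the same input as before, but give each player up to $d$ pairs of blocks. Again fix the blocks and the coins. Order $U$, and let $c_e=\ln2-H(X_e\mid\Pi,X_{<e})\ge0$. By the chain rule, $\sum_ec_e=I(X;\Pi)\le C\ln2$. Since conditioning reduces entropy, the chain rule also gives $I(X_T;\Pi)\le\sum_{e\in T}c_e$ for every $T\subseteq U$.

Given $K$, let $S_i=S\cap U_i$, so that $|S_i|\le d$. Apply Lemma~\ref{lem:main} with $f_i=\prod_{e\in S_i}(1+X_e)-1$. Then
\[
b_i=2^{|S_i|}\Big(\Pr[X_e=1\text{ for all }e\in S_i\mid\Pi]-2^{-|S_i|}\Big).
\]
Pinsker's inequality gives $\E b_i^2\le\frac12\,4^d\,I(X_{S_i};\Pi)$, and hence $\eps\le\frac12\,4^d\sum_{e\in S}c_e$. The average of this bound over $K$ is at most $4^dC\ln2/(2m^2)$. Thus $\delta\le\sqrt{2\cdot4^dC\ln2}\,/m$, which proves the theorem.
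\end{proof}

\section{Conclusion}

The $\Omega(n^2/k^2)$ communication bound for planted clique follows from two facts about transcripts: the biases they create are small in total, and the biases of different players are uncorrelated. Our argument does not improve the exponents in~\cite{RWYZ21}. The simulation of a query still costs a factor of $k^2$, so it leaves their gap between $\widetilde\Omega(n^2/k^4)$ and $\widetilde O(n^2/k^2)$ sketching queries as it was. One way to close that gap would be to prove Theorem~\ref{thm:fewer} for $\mathrm{polylog}(n)$ players when $k$ is well below $\sqrt n$.

\end{document}
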